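# Selmer groups of CM elliptic curves without the abelian hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be an elliptic curve with complex multiplication by the maximal order of an imaginary quadratic field $K\subset F$, and let $p=\mathfrak p_1\mathfrak p_2$ split in $K$. When $F(E_{p^\infty})$ is abelian over $K$, Saikia showed that the dual $\mathfrak p_1^\infty$-Selmer group over this field is free of finite rank over the Iwasawa algebra of a certain subgroup, and he computed the rank. We prove freeness and the rank formula for every $F$ and every split $p$, after adjoining one auxiliary $\mathbb Z_p$-extension of a cyclic extension of $K$ of degree $p$. The result holds for all but finitely many subgroups in a one-parameter family. The method also applies to abelian varieties. It shows that every totally imaginary field has a cyclic extension of degree $p$ which carries $\mathbb Z_p$-extensions with $\mu=0$.

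## 1. Introduction

Fix an imaginary quadratic field $K$, a finite extension $F$ of $K$, and an elliptic curve $E/F$ whose endomorphism ring is the maximal order $\mathcal O$ of $K$. Let $p$ be a prime which splits in $K$, say $p\mathcal O=\mathfrak p_1\mathfrak p_2$. We allow $p=2,3$, and we assume nothing about the reduction of $E$. For an algebraic extension $N$ of $F$, put
$$\mathrm{Sel}_{\mathfrak p_1^\infty}(E/N)=\mathrm{Ker}\Big(H^1(N,E_{\mathfrak p_1^\infty})\longrightarrow\prod_w H^1(N_w,E)\Big),$$
and write $X(N)$ for the Pontryagin dual. The Selmer group contains $E(N)\otimes_{\mathcal O}K_{\mathfrak p_1}/\mathcal O_{\mathfrak p_1}$, and the quotient is the $\mathfrak p_1$-primary part of the Tate–Shafarevich group.

Saikia [Sa] determined the structure of $X(F(E_{p^\infty}))$ when the division fields of $E$ are abelian over $K$. That restriction comes from the need for a vanishing theorem for a $\mu$-invariant. Here we prove such a theorem for arbitrary $F$, in $\mathbb Z_p$-extensions arbitrarily close to the one used in [Sa], and we deduce the structure of the Selmer group from it.

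## 2. Notation

Let $L_0=F(E_p)$, or $L_0=F(E_4)$ if $p=2$, and put
$$F_0=L_0(E_{\mathfrak p_1^\infty}),\qquad F_\infty=F(E_{p^\infty}),\qquad \Gamma=\mathrm{Gal}(F_\infty/F_0),\qquad \Lambda=\mathbb Z_p[[\Gamma]].$$
By the theory of complex multiplication, $F_\infty$ is the compositum of $L_0$ with the $\mathbb Z_p^2$-extension of $K$. Likewise $F_0=L_0K_\infty$, where $K_\infty$ is the $\mathbb Z_p$-extension of $K$ unramified outside $\mathfrak p_1$. No finite prime splits completely in $K_\infty$, and the primes above $p$ have open decomposition groups in $\mathrm{Gal}(F_\infty/L_0)$. Fix $\sigma\in\mathrm{Gal}(F_\infty/L_0)$ whose restriction generates $\mathrm{Gal}(F_0/L_0)$.

Let $P_i$ be the set of primes above $\mathfrak p_i$. We denote by $\mathcal X(N)$ the Galois group of the maximal abelian pro-$p$ extension of $N$ which is unramified outside $P_1$ and completely split at $P_2$. Let $\lambda(N)$ be its $\mathbb Z_p$-rank, and let $r(N)$ be the number of primes of $N$ in $P_2$. If $N\supset F_0$, then $X(N)$ is a twist of $\mathcal X(N)$ (Lemma 12).

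An *auxiliary tower* consists of a cyclic extension $K'/K$ of degree $p$ in which $\mathfrak p_1,\mathfrak p_2$ split completely, and a $\mathbb Z_p$-extension $K'_\infty/K'$ which is linearly disjoint from $F_\infty$ over $K$. Given one, put $\mathcal F_\infty=F_\infty K'_\infty$. Then
$$\mathrm{Gal}(\mathcal F_\infty/L_0K')=\mathrm{Gal}(F_\infty/L_0)\times\mathrm{Gal}(K'_\infty/K')\simeq\mathbb Z_p^3 .$$
Let $\tau$ generate the last factor. For $s\in\mathbb Z_p$, let $H_s$ be the closed subgroup generated by $\Gamma$ and $\sigma^s\tau$, and let $\mathcal F_s$ be its fixed field. Put
$$\Lambda_s=\mathbb Z_p[[H_s]]=\Lambda[[U]],\qquad 1+U=\sigma^s\tau .$$
Each $\mathcal F_s$ is a $\mathbb Z_p$-extension of $L_0K'$, and $\mathcal F_0=F_0K'$.

We write $G_k$ for the absolute Galois group of a number field $k$, and $k_S$ for its maximal extension unramified outside $S$. All homomorphisms and cochains are continuous.

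## 3. Statement of results

The main theorem of [Sa] assumes that $p\ge5$, that $E$ has good reduction above $p$, and that

**(Hyp)** $F_\infty$ is abelian over $K$.

Its conclusion is that $X(F_\infty)$ is a free $\Lambda$-module of rank $\lambda(F_0)+r(F_0)-1$. The proof rests on the vanishing of the $\mu$-invariant of $X(F_0)$, due to Gillard [Gi] (see also Schneps [Sc]). This vanishing has since been proved for $p=2,3$ ([O-V], [C-M]), and it passes to Galois $p$-extensions by an argument of Iwasawa [Iw]. We know of no result for a general field $F$.

The following two theorems make no assumption on $F$.

**Theorem 1.** *There are auxiliary towers, with infinitely many different fields $K'$, such that $X(\mathcal F_\infty)$ is a finitely generated $\Lambda_s$-module for all but finitely many $s\in\mathbb Z_p$.*

**Theorem 2.** *For the towers constructed in Theorem 1 and all but finitely many $s\in\mathbb Z_p$, the module $X(\mathcal F_\infty)$ is free over $\Lambda_s$ of finite rank*
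$$\lambda(\mathcal F_s)+r(\mathcal F_s)-1 .$$

In particular both theorems hold for every sufficiently small $s\neq0$. They hold for $s=0$ exactly when Saikia's conclusion holds for $F$ (Proposition 16). That this is always the case is the split prime analogue of Iwasawa's conjecture $\mu=0$, and **we do not prove it**. Thus (Hyp) is removed at the price of one extra variable and of finitely many unspecified values of $s$.

There is a version over a one-variable algebra which is valid in every dimension.

**Theorem 3.** *Let $A$ be an abelian variety over any number field $F$, with an action over $F$ of the maximal order $\mathcal O$ of a CM field of degree $2\dim A$. Suppose that $A$ has potentially ordinary reduction at all primes above $p$, and let $\mathfrak p\mid p$ be a prime of $\mathcal O$. Then $F(A_{\mathfrak p^\infty})$ is a $\mathbb Z_p$-extension of a finite extension $L$ of $F$.*

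*Infinitely many cyclic extensions $L'/L$ of degree $p$ have a $\mathbb Z_p^2$-extension $N\supset F(A_{\mathfrak p^\infty})$ with the following property. For all but finitely many $\mathbb Z_p$-extensions $N_0$ of $L'$ in $N$, the dual of $\mathrm{Sel}_{\mathfrak p^\infty}(A/N)$ is free of finite rank over $\mathcal O_{\mathfrak p}[[\mathrm{Gal}(N/N_0)]]$.*

The rank is given by Proposition 15. Finite generation does not require complex multiplication.

**Theorem 4.** *Let $F$ be a totally imaginary number field and $p$ a prime. Infinitely many cyclic extensions $F'/F$ of degree $p$ have a $\mathbb Z_p^2$-extension $N$, containing the cyclotomic $\mathbb Z_p$-extension, such that the following holds for all but finitely many $\mathbb Z_p$-extensions $N_0$ of $F'$ in $N$.*

*(a) The classical $\mu$-invariant of $N_0/F'$ is zero.*

*Suppose we are also given an abelian variety $A/F$ with good ordinary reduction above $p$ and with $A_p$ absolutely irreducible. Then we may require in addition:*

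*(b) The dual of $\mathrm{Sel}_{p^\infty}(A/N)$ is finitely generated over $\mathbb Z_p[[\mathrm{Gal}(N/N_0)]]$.*

The vanishing theorems quoted above, like those of [B-H] for CM fields and [P-T] for modular forms, are proved through $p$-adic $L$-functions. Our proof uses only class field theory and Galois cohomology. A sufficiently ramified character of order $p$ obstructs every Selmer class from deforming to first order. Such a character does not come from a $\mathbb Z_p$-extension, but Lemma 6 shows that $p$ of them together describe, to first order, a $\mathbb Z_p$-extension of a field of degree $p$.

Several of the ideas are old. Controlling Selmer groups by auxiliary primes goes back to Kolyvagin and to Taylor and Wiles; see [M-R] for its use in twisting. Prescribing the residue symbols among such primes is in the tradition of Rédei. The variation of $\mu$ with the $\mathbb Z_p$-extension was first studied by Greenberg [Gr]. The complexes in Section 6 are Selmer complexes [Ne], used for similar purposes in [Ka]. Theorem 4(a) may be compared with virtual fibering of 3-manifolds [Ag].

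## 4. The structure of an induced representation

In this section and the next, $k$ is any totally imaginary number field. Let $k'/k$ be cyclic of degree $p$, cut out by $\chi:G_k\to\mathbb F_p$, and fix $\delta\in G_k$ with $\chi(\delta)=1$. We call a surjective homomorphism $\Psi:G_{k'}\to\mathbb Z_p$ *special* if its $p$ conjugates under $\mathrm{Gal}(k'/k)$ have sum zero and are all congruent modulo $p$.

**Lemma 5.** *Special homomorphisms exist. If $\Psi$ is special, then $\Psi \bmod p$ extends in exactly $p$ ways to a homomorphism $\phi:G_k\to\mathbb F_p$. Let $\phi$ be such an extension and let $v\nmid p$. If $v$ is unramified in $k'$, then $\phi$ is unramified at $v$. If $v$ is ramified in $k'$, then $\phi$ is either ramified at $v$ or trivial on the decomposition group of $v$.*

**Proof.** The local units of $k'$ above $p$ give a free $\mathbb Q_p[\mathrm{Gal}(k'/k)]$-module of rank $[k:\mathbb Q]$. The global units give a submodule of a free module of rank $[k:\mathbb Q]/2$. By class field theory, nontrivial characters of $\mathrm{Gal}(k'/k)$ therefore occur in $\mathrm{Hom}(G_{k'},\mathbb Q_p)$. So the homomorphisms $G_{k'}\to\mathbb Z_p$ whose conjugates have sum zero form a nonzero saturated lattice. Its reduction modulo $p$ contains a nonzero vector fixed by the $p$-group $\mathrm{Gal}(k'/k)$, and any lift of this vector is special.

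All conjugates of $\Psi$ agree at $\delta^p$, so $\Psi(\delta^p)=0$. Hence $\psi(h\delta^i)=\Psi(h)\bmod p$, for $h\in G_{k'}$, defines a homomorphism on $G_k$. The extensions are the $\psi+b\chi$ with $b\in\mathbb F_p$.

Since $\Psi$ is unramified outside $p$, the assertion about unramified $v$ is clear. If $v$ ramifies in $k'$, the prime $v'$ above it is fixed by $\mathrm{Gal}(k'/k)$. All conjugates of $\Psi$ then agree at the Frobenius of $v'$, so $\Psi$ vanishes on the decomposition group of $v'$. Thus $\phi$ is a multiple of $\chi$ on the decomposition group of $v$. $\square$

For $\phi:G_k\to\mathbb F_p$, let $I_\phi$ be $\mathbb F_p[\epsilon]/(\epsilon^2)$ with $g$ acting as $1+\phi(g)\epsilon$.

**Lemma 6.** *Let $\Psi$ be special, let $G_{k'}$ act on $\mathbb F_p[[T]]$ through $(1+T)^\Psi$, and put $W_0=\mathrm{Ind}_{k'}^k\mathbb F_p[[T]]$. There are a $G_k$-stable $\mathbb F_p[[T]]$-lattice $W\supset W_0$ in $W_0[1/T]$ and an isomorphism of $\mathbb F_p[G_k]$-modules*
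$$W/T^2W\simeq\bigoplus_\phi I_\phi$$
*which carries $TW/T^2W$ onto $\bigoplus\epsilon I_\phi$. Here $\phi$ runs over the $p$ extensions of $\Psi\bmod p$.*

**Proof.** The vectors $w_i=\delta^i\otimes1$, $0\le i<p$, form a basis of $W_0$ which $\delta$ permutes cyclically. So the vectors $x_j=(\delta-1)^jw_0$, $0\le j<p$, also form a basis. We have $x_{p-1}=\sum w_i$, and the coefficient of $x_0$ in each $w_i$ is $1$.

Let $W$ be spanned by the $e_j=T^{-j}x_j$. On $W$ the element $\delta$ acts as $1+TD$, where $De_j=e_{j+1}$ and $De_{p-1}=0$. Let $C$ be the operator which sends $e_{p-1}$ to $e_0$ and kills the other $e_j$.

Take $h\in G_{k'}$ and write $\Psi(\delta^{-i}h\delta^i)=\Psi(h)+pn_i$. Then $\sum n_i=-\Psi(h)$. In the basis $(w_i)$, the element $h$ acts as
$$(1+T)^{\Psi(h)}\big(1+T^p\,\mathrm{diag}(n_i)+O(T^{2p})\big).$$
Passing from $(x_j)$ to $(e_j)$ multiplies the $(i,j)$ entry of a matrix by $T^{i-j}$. So modulo $T^2$ the only entry of $T^p\mathrm{diag}(n_i)$ that survives is in position $(0,p-1)$, and it equals $T\sum n_i$. The error term disappears. Hence $W$ is stable, and every $g\in G_k$ acts modulo $T^2$ as
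$$1+T\big(\chi(g)D+\psi(g)B\big),\qquad B=1-C .$$

The matrix $B$ is invertible. For an indeterminate $z$ we have
$$\det(D+zB)=\det\big(z+(D-zC)\big)=z^p-z,$$
because $D-zC$ is a cyclic shift whose nonzero entries have product $-z$. Therefore $B^{-1}D$ has the $p$ distinct eigenvalues $b\in\mathbb F_p$. Choose nonzero linear forms $\ell_b$ on $\mathbb F_p^p$ with $\ell_b\circ B^{-1}D=b\,\ell_b$. The map
$$w+Tw'\longmapsto \ell_b(w)+\epsilon\,\ell_b(B^{-1}w')\qquad(w,w'\in\mathbb F_p^p)$$
is a $G_k$-homomorphism $W/T^2W\to I_{\psi+b\chi}$. The sum of these maps is the required isomorphism. $\square$

## 5. The key proposition

Let $k_\infty/k$ be a $\mathbb Z_p$-extension in which no finite prime splits completely, given by a surjection $\Psi_0:G_k\to\mathbb Z_p$. Let $G_k$ act on $\mathbb F_p[[t]]$ through $\kappa=(1+t)^{\Psi_0}$.

Let $\rho$ be a representation of $G_k$ over a finite field $\mathbb F$ of characteristic $p$, equipped for each $v\mid p$ with a subspace $\rho_v^+$ stable under the decomposition group. For an extension $L/k$ and an $\mathbb F_p[G_L]$-module $Q$, put
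$$\mathfrak S(L,\rho\otimes Q)=\mathrm{Ker}\Big(H^1(L,\rho\otimes Q)\to\prod_{v\mid p}\prod_{w\mid v}H^1\big(L_w,(\rho/\rho_v^+)\otimes Q\big)\Big).$$
We call $\rho$ *admissible* if it is absolutely irreducible and
$$\sum_{v\mid p}[k_v:\mathbb Q_p]\dim\rho_v^+\le\tfrac12[k:\mathbb Q]\dim\rho. \tag{1}$$
Given $k'$ and a special $\Psi$, let $k'_\infty$ be the $\mathbb Z_p$-extension cut out by $\Psi$. Let $\Omega$ be $\mathbb F_p[[t,T]]$ with $G_{k'}$ acting through $(1+t)^{\Psi_0}(1+T)^\Psi$.

**Proposition 7.** *Suppose we are given finitely many admissible representations $\rho$ and a finite set $S$ of primes of $k$. There are a cyclic extension $k'/k$ of degree $p$ and a special $\Psi$ such that the primes in $S$ split completely in $k'$, the field $k'_\infty$ is linearly disjoint from $k_S$ over $k$, and*
$$\mathfrak S(k',\rho\otimes\Omega)=0\quad\text{for each }\rho .$$

Enlarging $S$ produces infinitely many such fields $k'$. The proof occupies the rest of this section.

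We may assume that $S$ contains the infinite primes, the primes above $p$ and the primes where some $\rho$ ramifies. We may also assume that the ring $\mathcal O_S$ of $S$-integers of $k$ is principal. Let $J$ be the maximal elementary abelian $p$-extension of $k$ in $k_S$. Fix a finite Galois extension $M/k$ in $k_S$ which trivializes every $\rho$ and contains $J$, $\mu_p$ and the $p$-th roots of all $S$-units. Fix a primitive $p$-th root of unity $\zeta$.

For each $\rho$ put
$$V_\circ=\rho\otimes\mathbb F_p[[t]],\qquad V_\circ^*=\mathrm{Hom}_{\mathbb F[[t]]}(V_\circ,\mathbb F[[t]])\otimes\mu_p,\qquad V=V_\circ[1/t],\qquad V^*=V_\circ^*[1/t].$$
Using $\zeta$, we regard the pairing $\langle\ ,\ \rangle$ between $V$ and $V^*$ as taking values in $\mathbb F((t))$. We define $\mathfrak S$ for the dual modules by means of the annihilators of the $\rho_v^+$.

The character $\kappa$ has infinite order on the decomposition group of every finite prime. So no subquotient of $V$ or $V^*$ has nonzero invariants under such a group. This has three consequences.

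* The functor $\mathfrak S$ is left exact on the $t$-torsion-free modules used below, since the relevant global and local $H^0$ vanish.
* For $v\nmid p$ we have $H^1(k_v,V)=H^1(k_v,V^*)=0$, by local duality and the local Euler characteristic formula. In particular every cocycle with values in $V$ or $V^*$ factors through $\mathrm{Gal}(k_S/k)$.
* By the Greenberg–Wiles formula ([N-S-W, 8.7.9], applied modulo large powers of $t$), the difference $\dim\mathfrak S(k,V)-\dim\mathfrak S(k,V^*)$ is the left side of (1) minus the right side. Hence
$$a_\rho:=\dim\mathfrak S(k,V)\le\dim\mathfrak S(k,V^*)<\infty. \tag{2}$$

Fix an integer $a\ge1$ with $a\ge a_\rho$ for all $\rho$. We call $\phi:G_k\to\mathbb F_p$ *obstructing* if, for each $\rho$, the reduction map $\mathfrak S(k,V\otimes I_\phi)\to\mathfrak S(k,V)$ is zero.

**Lemma 8.** *If $\Psi$ is special and all $p$ extensions of $\Psi\bmod p$ are obstructing, then $\mathfrak S(k',\rho\otimes\Omega)=0$ for each $\rho$.*

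**Proof.** By Shapiro's lemma the group is $\mathfrak S(k,V_\circ\hat\otimes W_0)$, which injects into $\mathfrak S(k,V_\circ\hat\otimes W)$. Suppose that the latter contains a class $c\ne0$. By compactness, a cocycle which is a coboundary modulo every power of $T$ is a coboundary. So, by left exactness, we may divide $c$ by a power of $T$ and assume that its image in $\mathfrak S(k,V_\circ\otimes W/TW)$ is nonzero.

This image remains nonzero after inverting $t$, provided that $c$ is first replaced by a suitable class. Indeed, suppose that we prove that the image of every class of $\mathfrak S(k,V_\circ\hat\otimes W)$ in $\mathfrak S(k,V\otimes W/TW)$ is zero. The following argument then gives the lemma, and it takes account of possible $t$-torsion in cohomology. Put $\mathcal M=\mathfrak S(k,V_\circ\hat\otimes W)$. Its classes are unramified outside $S$ and the primes ramified in $k'$, as one sees modulo each $T^n$ after inverting $t$. Hence $\mathcal M$ is finitely generated over $\mathbb F[[t,T]]$. By left exactness and our supposition, $\mathcal M/T\mathcal M$ is killed by a power of $t$, so $\mathcal M$ is a torsion module. Therefore $\mathfrak S(k',\rho\otimes\Omega)$ is torsion. On the other hand $H^1(k',\rho\otimes\Omega)$ is torsion-free. For if $f$ is a prime element of $\mathbb F[[t,T]]$, its $f$-torsion is a quotient of $H^0(k',(\rho\otimes\Omega)/f)$. The characters $\Psi_0$ and $\Psi$ are independent, and $t,T$ do not both vanish in the domain $\mathbb F[[t,T]]/(f)$. So some element of $G_{k'}$ acts on $(\rho\otimes\Omega)/f$ as a scalar different from $1$, and this $H^0$ is zero.

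It remains to prove the supposition. The map $\mathcal M\to\mathfrak S(k,V\otimes W/TW)$ factors through
$$\mathfrak S(k,V\otimes W/T^2W)\longrightarrow\mathfrak S(k,V\otimes W/TW).$$
By Lemma 6 this is the direct sum of the maps $\mathfrak S(k,V\otimes I_\phi)\to\mathfrak S(k,V)$, which are all zero. $\square$

**Lemma 9.** *Let $S'\supset S$ be finite, and let $v_1,\dots,v_n\notin S'$ be distinct primes with Frobenius elements $f_j\in\mathrm{Gal}(k_S/M)$. Let $\phi:G_k\to\mathbb F_p$ be unramified outside $S'\cup\{v_1,\dots,v_n\}$. There is $x\in\mathbb F_p^n$, with $x_j\ne0$ exactly when $\phi$ ramifies at $v_j$, which has the following property.*

*Let $c,c'$ be cocycles representing classes in $\mathfrak S(k,V_\circ)$ and $\mathfrak S(k,V_\circ^*)$. Suppose that the class of $c$ in $\mathfrak S(k,V)$ lifts to $\mathfrak S(k,V\otimes I_\phi)$, and that $c'$ is locally trivial at the primes of $S'$ not above $p$. Then*
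$$\sum_{j=1}^n x_j\,\frac{\langle c(f_j),c'(f_j)\rangle}{\kappa(f_j)-1}\in\mathbb F[[t]]. \tag{3}$$

**Proof.** Represent the lift by a cocycle $c+\epsilon d$. Then
$$d(gh)=d(g)+g\,d(h)+\phi(g)\,g\,c(h).$$
The last term lies in $V_\circ$, so $d$ reduces to a cocycle $\bar d$ with values in $V/V_\circ$. By global reciprocity, the local invariants of $\bar d\cup c'$ have sum zero in $\mathbb F((t))/\mathbb F[[t]]$. We compute them.

Let $v\mid p$, and denote the quotient by the plus part with a superscript $-$. On the decomposition group, $(c+\epsilon d)^-$ is the coboundary of some $y+\epsilon y'$. Here $y$ is the unique vector with coboundary $c^-$, so $y\in V_\circ^-$. Hence $\bar d^-$ is the coboundary of $y'$. Thus $\bar d$ and $c'$ come locally from submodules which annihilate each other, and the invariant is zero.

At the other primes of $S'$ the class $c'$ is trivial. Outside $S'\cup\{v_1,\dots,v_n\}$ both classes are unramified. In both cases the invariant is zero.

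At $v_j$ we have $H^1(k_{v_j},V\otimes I_\phi)=0$, so $c+\epsilon d$ is locally the coboundary of some $y+\epsilon y'$. It follows that $y=c(f_j)/(\kappa(f_j)-1)$ and that $d(\iota)=\phi(\iota)y$ for $\iota$ in the inertia group. Let $\iota_j$ lift a generator of tame inertia. Since $c'$ is unramified, the invariant is $\langle\bar d(\iota_j),c'(f_j)\rangle$, up to a factor in $\mathbb F_p^\times$ which depends only on $\iota_j$ and $\zeta$. This proves (3). $\square$

Suppose that for each $\rho$ we have cocycles $c_1,\dots,c_{a_\rho}$ in $V_\circ$ and $c'_1,\dots,c'_{a_\rho}$ in $V_\circ^*$ whose classes are linearly independent in $H^1(k,V)$ and $H^1(k,V^*)$ respectively. For $x\in\mathbb F_p^n$ and $f\in\mathrm{Gal}(k_S/k)^n$ put
$$\Delta_{\rho,x}(f)=\det\Big(\sum_{j=1}^n x_j\langle c_\alpha(f_j),c'_\beta(f_j)\rangle\Big)_{\alpha,\beta}\in\mathbb F[[t]].$$
The *weight* of $x$ is the number of its nonzero coordinates.

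**Lemma 10.** *Let $\mathcal H=\mathrm{Gal}(k_S/Mk_\infty)$. There is $g\in\mathcal H^n$ such that $\Delta_{\rho,x}(g)\ne0$ for every $\rho$ and every $x$ of weight at least $a$.*

**Proof.** Choose $\gamma\in\mathrm{Gal}(k_S/M)$ with $\kappa(\gamma)\ne1$. Its image in $\mathrm{Gal}(Mk_\infty/k)$ is central, and it acts on $V$ and $V^*$ by the distinct scalars $\kappa(\gamma)^{\pm1}\neq1$. Hence $V\not\simeq V^*$, and both have trivial cohomology for $\mathrm{Gal}(Mk_\infty/k)$. So the $c_\alpha$ remain independent as homomorphisms on $\mathcal H$, and so do the $c'_\beta$.

Together the cocycles define a $G_k$-equivariant homomorphism
$$\mathcal H\longrightarrow\bigoplus_\rho\big(V^{a_\rho}\oplus (V^*)^{a_\rho}\big).$$
Let $\mathcal I$ be its image and $\mathcal L$ the $\mathbb F((t))$-span of $\mathcal I$.

The projection of $\mathcal L$ to each summand $V^{a_\rho}\oplus(V^*)^{a_\rho}$ is surjective. Otherwise, since $V$ and $V^*$ are absolutely irreducible and not isomorphic, a nontrivial linear combination of the $c_\alpha$, or of the $c'_\beta$, would vanish on $\mathcal H$.

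The operator $\gamma+\gamma^{-1}$ acts on the whole sum as the scalar $z=\kappa(\gamma)+\kappa(\gamma)^{-1}$. So $\mathcal I$ is a module over the infinite ring of scalars $\mathbb F_p[z]$. It is therefore Zariski dense in $\mathcal L$.

Each $\Delta_{\rho,x}$ is given by a polynomial function on $\mathcal L^n$. If $x$ has weight at least $a$, this polynomial is nonzero. Indeed, by the surjectivity above, we can make $a_\rho$ of the $n$ summands equal to the diagonal matrix units and make the others zero. The product of these finitely many polynomials is nonzero, so it does not vanish identically on $\mathcal I^n$. $\square$

**Lemma 11.** *There are a finite set $S'\supset S$ and an integer $n\ge a$ with the following property. For every nonempty open set $\mathcal U\subset\mathrm{Gal}(k_S/M)^n$ there are distinct primes $v_1,\dots,v_n\notin S'$, with Frobenius elements $(f_1,\dots,f_n)\in\mathcal U$, and a cyclic extension $k'/k$ of degree $p$, such that:*

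*(i) $k'/k$ is completely split at $S$ and is ramified exactly at $(S'\setminus S)\cup\{v_1,\dots,v_n\}$;*

*(ii) for any special $\Psi$, every extension $\phi$ of $\Psi\bmod p$ ramifies at $a$ or more of the $v_j$.*

**Proof.** Choose finitely many primes outside $S$ which split in $k(\mu_p)$ and whose Frobenius elements generate $\mathrm{Gal}(J/k)$. By the Grunwald–Wang theorem there is $\chi_0:G_k\to\mathbb F_p$ which is ramified at all of them and locally trivial at $S$. Let $S'$ consist of $S$ and the primes ramified in $\chi_0$. Let $J'$ be the maximal elementary abelian $p$-extension of $k$ in $k_{S'}$. Choose generators $y_1,\dots,y_u$ of $\mathrm{Gal}(J'/J)$, and put $y_j=1$ for $j>u$.

For large $n$ there is a symmetric $n\times n$ matrix $(m_{ij})$ over $\mathbb F_p$ with this property:

(∗) for each $x\ne0$ of weight less than $a$, there is $j>u$ with $x_j=0$ and $\sum_i x_im_{ij}\ne0$.

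Indeed, for a random symmetric matrix and a fixed $x$, the sums with $x_j=0$ are independent and uniformly distributed. So (∗) fails with probability at most $(pn)^a\,p^{-(n-u-a)}$, which tends to $0$. Fix such an $n\geq u+a$ and such a matrix.

Given $\mathcal U$, choose $(g_j)\in\mathcal U$ and a finite Galois extension $M'/k$ with $M\subset M'\subset k_S$, such that $\mathcal U$ contains every tuple which agrees with $(g_j)$ on $M'$.

To a prime $v_i\notin S'$ whose Frobenius $f_i$ is trivial on $M$ we attach two objects.

* A generator $\pi_i$ of $v_i\mathcal O_S$ which is a $p$-th power locally at every prime of $S$. It exists by class field theory, because $v_i$ splits in $J$.
* A character $\chi_i:G_k\to\mathbb F_p$, ramified exactly at $v_i$ and locally trivial at $S$, defined by
$$\zeta^{\chi_i(\mathrm{Frob}_w)}=f_i(\varpi^{1/p})/\varpi^{1/p}\qquad(w\notin S\cup\{v_i\},\ \ w\mathcal O_S=\varpi\mathcal O_S).$$
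It exists by class field theory, because $S$-units are $p$-th powers at $v_i$.

We choose $v_1,\dots,v_n$ in turn by the Chebotarev theorem. We require that $f_j=g_j$ on $M'$, that $f_j=y_j$ on $J'$, and that
$$\chi_i(f_j)=m_{ij},\qquad f_j(\pi_i^{1/p})=\zeta^{m_{ij}}\pi_i^{1/p}\qquad(i<j). \tag{4}$$

These conditions are compatible. The first two are compatible because $M'\cap J'=J$. Over $M'J'$ the $\chi_i$ are linearly independent, as their ramification shows, and so are the Kummer characters of the $\pi_i$. If $\mu_p\not\subset k$, conjugation by $G_k$ acts on these two families through different characters, so they are jointly independent. If $\mu_p\subset k$, the power reciprocity law shows that $\chi_i$ is the Kummer character of $\pi_i$, and the two conditions in (4) coincide.

By (4) and symmetry, $\chi_i(f_j)=m_{ij}$ for all $i\ne j$. Let $k'$ be cut out by $\chi_0+\chi_1+\dots+\chi_n$. Then (i) holds.

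Let $\phi$ be as in (ii). By Lemma 5 we can write $\phi=\phi_0+\sum x_i\chi_i$, where $\phi_0$ factors through $\mathrm{Gal}(J'/k)$. The same lemma gives $\phi(f_j)=0$ whenever $x_j=0$.

Suppose that $x=0$. Then $\phi(y_j)=0$ for all $j$, so $\phi$ factors through $\mathrm{Gal}(J/k)$. It is then unramified at $S'\setminus S$, and hence locally trivial there by Lemma 5. This forces $\phi=0$, which is impossible because $\Psi$ is surjective.

Suppose that $x\ne0$ has weight less than $a$. For $j$ as in (∗) we get $\phi(f_j)=\sum_i x_im_{ij}\ne0$, again a contradiction. This proves (ii). $\square$

**Proof of Proposition 7.** Take $S'$ and $n$ from Lemma 11. For each $\rho$ choose cocycles $c_\alpha$ which represent classes in $\mathfrak S(k,V_\circ)$ and form a basis of $\mathfrak S(k,V)$. By (2) we can choose $a_\rho$ cocycles $c'_\beta$ which represent classes in $\mathfrak S(k,V_\circ^*)$ and are independent in $\mathfrak S(k,V^*)$. After multiplying by a power of $t$, we may assume that the $c'_\beta$ are locally trivial at the primes of $S'$ not above $p$.

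Take $g$ from Lemma 10. Choose $\nu$ such that $t^\nu$ divides none of the $\Delta_{\rho,x}(g)$ with $x$ of weight at least $a$. For $p^m\ge\nu$, let $\mathcal U$ be the open set of $f\in\mathrm{Gal}(k_S/M)^n$ satisfying
$$t^\nu\nmid\Delta_{\rho,x}(f)\ \text{ for all these }\rho,x,\qquad \Psi_0(f_j)\equiv p^m\pmod{p^{m+1}}\ \text{ for all }j .$$
This set is nonempty for large $m$. To see this, choose $\gamma$ in a Sylow pro-$p$ subgroup of $\mathrm{Gal}(k_S/M)$ with $\Psi_0(\gamma)$ a power of $p$, and take $f_j=g_j\gamma^{p^i}$ with $i$ large. Apply Lemma 11 to $\mathcal U$, and take any special $\Psi$ for the resulting field $k'$.

Let $\phi$ extend $\Psi\bmod p$, and suppose that $\phi$ is not obstructing. Then for some $\rho$ a nonzero class $c=\sum b_\alpha c_\alpha$ lifts to $\mathfrak S(k,V\otimes I_\phi)$. After scaling, all $b_\alpha$ lie in $\mathbb F[[t]]$ and one of them is a unit.

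The vector $x$ of Lemma 9 has weight at least $a$, by Lemma 11(ii). Also $t^{p^m}/(\kappa(f_j)-1)\equiv1\pmod{t^{p^m}}$. Multiplying (3) by $t^{p^m}$ therefore gives
$$\sum_\alpha b_\alpha\sum_j x_j\langle c_\alpha(f_j),c'_\beta(f_j)\rangle\equiv0\pmod{t^{p^m}}\qquad\text{for all }\beta .$$
Hence $t^{p^m}$ divides $\Delta_{\rho,x}(f)$, contrary to $f\in\mathcal U$. So every extension $\phi$ is obstructing, and Lemma 8 gives $\mathfrak S(k',\rho\otimes\Omega)=0$.

Finally, let $k'_1$ be the first layer of $k'_\infty/k'$. Every nontrivial character of $\mathrm{Gal}(k'_1/k)\simeq\mathbb F_p^2$ ramifies at some $v_j$. Thus $[k'_1k_S:k_S]=p^2$, and this implies that $k'_\infty$ and $k_S$ are linearly disjoint over $k$. $\square$

## 6. Relation between $X(N)$ and a two-term complex

The following description of the Selmer group is classical (cf. [Co]).

**Lemma 12.** *If $N\supset F(E_{\mathfrak p_1^\infty})$, then $\mathrm{Sel}_{\mathfrak p_1^\infty}(E/N)=\mathrm{Hom}(\mathcal X(N),E_{\mathfrak p_1^\infty})$.*

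**Proof.** At $w\notin P_1$ the $\mathfrak p_1$-primary Kummer image is zero, so the local condition is triviality. If $w\nmid p$, this is the same as being unramified, because $N_w$ has no unramified $p$-extension. At $w\in P_1$ the field $N_w$ is deeply ramified. By [C-G, Prop. 4.3] the Kummer image is then the image of the cohomology of the potentially connected part of $E_{p^\infty}$. That part is $E_{\mathfrak p_1^\infty}$, so there is no condition at $w$. $\square$

Now let $L$ be any totally imaginary number field whose primes above $p$ are divided into two sets $P_1,P_2$ with
$$\sum_{v\in P_1}[L_v:\mathbb Q_p]=\sum_{v\in P_2}[L_v:\mathbb Q_p]. \tag{5}$$
The definitions of $\mathcal X$, $\lambda$ and $r$ make sense in this setting. In forming $\mathfrak S$, we take the plus part to be everything at $P_1$ and zero at $P_2$. Let $N/L$ be a $\mathbb Z_p^e$-extension with group $G$ and decomposition groups $G_v$, and put $R=\mathbb Z_p[[G]]$.

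Let $\mathcal G$ be the Galois group of the maximal extension of $L$ unramified outside $p$. For an $R$-module $Q$, let $H^i_*(L,Q)$ be the cohomology of
$$\mathrm{Cone}\Big(C^\bullet(\mathcal G,Q)\to\bigoplus_{v\in P_2}C^\bullet(L_v,Q)\Big)[-1].$$
Let $Y(N)$ be the Pontryagin dual of $H^1_*(L,R^\vee)$. Shapiro's lemma and the long exact sequence of the cone give
$$0\longrightarrow\mathcal X(N)\longrightarrow Y(N)\longrightarrow\bigoplus_{v\in P_2}\mathbb Z_p[[G/G_v]]\longrightarrow\mathbb Z_p\longrightarrow0. \tag{6}$$

**Lemma 13.** *The module $Y(N)$ is the cokernel of a square matrix $\partial$ over $R$. We have $H^1_*(L,Q)=\mathrm{Hom}_R(Y(N),Q)$ for $Q$ discrete or finitely generated, and $Y(N)_H=Y(N^H)$ for closed subgroups $H$ of $G$.*

**Proof.** By the bar resolution, the cone is $\mathrm{Hom}_R(\mathcal P_\bullet,Q)$ for a complex $\mathcal P_\bullet$ of compact projective $R$-modules which does not depend on $Q$. Replace $\mathcal P_\bullet$ by a minimal complex. Then $\mathcal P_i$ is free of rank $\dim H^i_*(L,\mathbb F_p)$.

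We have $H^0_*=0$ because $P_2$ is nonempty. The global and local Galois groups have $p$-cohomological dimension at most $2$. Since $P_1$ is nonempty, Poitou–Tate duality shows that $H^2(\mathcal G,\mathbb F_p)$ surjects onto $\bigoplus_{v\in P_2}H^2(L_v,\mathbb F_p)$. Hence $H^i_*=0$ for $i\ge3$. By Tate's formulas and (5), the Euler characteristic is
$$-\tfrac12[L:\mathbb Q]+\sum_{v\in P_2}[L_v:\mathbb Q_p]=0 .$$
So $\mathcal P_\bullet$ consists of two free modules of equal rank, in degrees $2$ and $1$. All the assertions follow. $\square$

**Lemma 14.** *Let $k',\Psi,\Omega$ be as in Section 5, with $k'\subset L$, and let $N=Lk_\infty k'_\infty$. If $\mathfrak S(L,\Omega)=0$, then $Y(N_0)$ is finitely generated over $\mathbb Z_p$ for all but finitely many $\mathbb Z_p$-extensions $N_0$ of $L$ in $N$.*

**Proof.** Since $H^0(L_v,\Omega)=0$, the group $\mathrm{Hom}_R(Y(N),\Omega)=H^1_*(L,\Omega)$ injects into $\mathfrak S(L,\Omega)$, and so it vanishes. As $\mathbb F_p[[G]]\subset\Omega$, the module $Y(N)/p$ has rank zero. Thus $\det\partial$ is nonzero modulo $p$.

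Let $h$ generate $\mathrm{Gal}(N/N_0)$. As $N_0$ varies, the elements $h-1$ are pairwise non-associate primes of the factorial ring $\mathbb F_p[[G]]$. Only finitely many of them divide $\det\partial \bmod p$. For all the others, $Y(N_0)/p=Y(N)/(p,h-1)$ is finite. $\square$

**Proof of Theorem 1.** Take $k=K$ and $k_\infty=K_\infty$. Choose $\mathbb F$ so that all composition factors $\rho$ of $\mathrm{Ind}_{L_0}^K\mathbb F$ are absolutely irreducible. With $\rho^+_{\mathfrak p_1}=\rho$ and $\rho^+_{\mathfrak p_2}=0$ they are admissible. Apply Proposition 7 with a set $S$ containing $\mathfrak p_1,\mathfrak p_2$ and all primes ramified in $F_\infty/K$. The resulting $K'$ and $K'_\infty$ form an auxiliary tower.

Put $L=L_0K'$. By Shapiro's lemma and left exactness,
$$\mathfrak S(L,\Omega)\otimes\mathbb F=\mathfrak S\big(K',\mathrm{Ind}_{L_0}^K\mathbb F\otimes\Omega\big)=0 .$$
The fields $\mathcal F_s$ are distinct $\mathbb Z_p$-extensions of $L$ inside $F_0K'_\infty$. Lemma 14 therefore gives:
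$$Y(\mathcal F_s)\text{ is finitely generated over }\mathbb Z_p\text{ for all but finitely many }s. \tag{7}$$
Since $Y(\mathcal F_\infty)_{H_s}=Y(\mathcal F_s)$, Nakayama's lemma shows that $Y(\mathcal F_\infty)$ is finitely generated over $\Lambda_s$ for these $s$. So is its submodule $\mathcal X(\mathcal F_\infty)$, and so is the twist $X(\mathcal F_\infty)$. $\square$

## 7. The $\Lambda_s$-rank of $X(\mathcal F_\infty)$

We keep the general setting of (5) and (6).

**Proposition 15.** *Suppose that $e=2$, or that $e=3$ and $G_v$ has rank at most $2$ for all $v\in P_2$. Let $N_0=N^H$ be a $\mathbb Z_p$-extension of $L$ such that $Y(N_0)$ is finitely generated over $\mathbb Z_p$. Then $\mathcal X(N)$ is a free $\mathbb Z_p[[H]]$-module of rank*
$$\lambda(N_0)+r(N_0)-1-r',$$
*where $r'$ is the number of primes of $N_0$ in $P_2$ which split completely in $N$.*

**Proof.** By Nakayama's lemma $Y(N)$ is finitely generated over $\mathbb Z_p[[H]]$. It is therefore $R$-torsion, and $\partial$ is injective. The ring $R$ is regular of dimension $e+1$, so $Y(N)$ has depth at least $e$.

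A module which is finitely generated over both $R$ and $\mathbb Z_p[[H]]$ has the same depth over the two rings. The second ring is regular of dimension $e$. By the Auslander–Buchsbaum formula, $Y(N)$ is free over it. Its rank is the $\mathbb Z_p$-rank of $Y(N_0)$, which equals $\lambda(N_0)+r(N_0)-1$ by (6) for $N_0$.

Put $Z=Y(N)/\mathcal X(N)$. The module $\mathbb Z_p[[G/G_v]]$ has depth $e+1-\mathrm{rank}\,G_v\ge e-1$, and $\mathbb Z_p$ has depth $1$. From (6) we obtain
$$\mathrm{depth}\,Z\ge\min(e-1,2)=e-1,\qquad\mathrm{depth}\,\mathcal X(N)\ge\min(e,\mathrm{depth}\,Z+1)=e .$$
Hence $\mathcal X(N)$ is also free over $\mathbb Z_p[[H]]$.

As an $H$-module, the third term of (6) is a sum of modules $\mathbb Z_p[[H/(H\cap G_v)]]$, one for each prime of $N_0$ in $P_2$. So it has rank $r'$. The last term of (6) has rank $0$, and the formula follows. $\square$

**Proof of Theorem 2.** Take $L=L_0K'$ and $N=\mathcal F_\infty$. The field $N$ is the compositum of $L$ with a $\mathbb Z_p^3$-extension of $K'$, and all completions of $K'$ above $p$ equal $\mathbb Q_p$. By local class field theory, $G_v$ has rank at most $2$ for $v\mid p$. Its rank is exactly $2$, because this is already so in $F_\infty$. Hence $G_v\cap H_s\neq1$, and $r'=0$.

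By (7), Proposition 15 applies to $N_0=\mathcal F_s$ for all but finitely many $s$. Twisting by a character changes neither freeness nor rank, so Lemma 12 completes the proof. $\square$

The value $s=0$ corresponds to the statement in [Sa].

**Proposition 16.** *For any auxiliary tower, $X(\mathcal F_\infty)$ is finitely generated over $\Lambda_0$ if and only if $X(F_\infty)$ is finitely generated over $\Lambda$. In that case both modules are free, of ranks $\lambda(\mathcal F_0)+r(\mathcal F_0)-1$ and $\lambda(F_0)+r(F_0)-1$ respectively.*

**Proof.** The numbers $r(\mathcal F_0)$ and $r(F_0)$ are finite. So by (6) and Nakayama's lemma, the two conditions say that $Y(LK_\infty)/p$ is finite for $L=L_0K'$ and for $L=L_0$ respectively.

By Lemma 13, this finiteness is equivalent to $\mathfrak S(L,\mathbb F_p[[t]])=0$, since all classes in this group are unramified outside $p$. The module $\mathbb F_p[\mathrm{Gal}(K'/K)]$ is a successive extension of trivial modules. By Shapiro's lemma and left exactness, the vanishing for one of the two fields is therefore equivalent to the vanishing for the other. The last assertion follows from Proposition 15, with $e=3$ and $e=2$. $\square$

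## 8. Abelian varieties and class groups

**Proof of Theorem 3.** The field $F$ contains the reflex field, so it is totally imaginary. The $\mathfrak p$-adic Tate module of $A$ has rank one over $\mathcal O_{\mathfrak p}$. Hence at each $v\mid p$ the group $A_{\mathfrak p^\infty}$ is either potentially multiplicative or potentially étale. Let $P_1$ and $P_2$ be the sets of primes of these two kinds.

The space $\mathrm{Lie}(A)$ has dimension $[F:\mathbb Q]/2$ over the CM field. Its completion at $\mathfrak p$ is a direct sum over the primes $v\mid p$. The summand at $v$ has dimension $[F_v:\mathbb Q_p]$ if $v\in P_1$, and is zero if $v\in P_2$. Thus (5) holds for $F$ and for all its finite extensions.

Consider the character $G_F\to\mathcal O_{\mathfrak p}^\times$ giving the action on $A_{\mathfrak p^\infty}$. At a prime of $P_1$ it is cyclotomic on an open subgroup of inertia. At every other prime the image of inertia is finite, and almost always trivial. By class field theory its image in $\mathcal O_{\mathfrak p}^\times/\mathbb Z_p^\times$ is finite. So $F(A_{\mathfrak p^\infty})$ is a $\mathbb Z_p$-extension of a finite extension $L$ of $F$, and it is infinitely ramified at $P_1$. No finite prime splits completely in it, because $A$ has finite torsion over every non-archimedean local field.

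The proof of Lemma 12 now applies to $A$ without change. Apply Proposition 7 with $k=L$, $k_\infty=F(A_{\mathfrak p^\infty})$ and $\rho$ trivial. Put $L'=k'$ and $N=k_\infty k'_\infty$. By Lemma 14 and Proposition 15 with $e=2$, the module $\mathcal X(N)$ is free of finite rank over $\mathbb Z_p[[\mathrm{Gal}(N/N_0)]]$ for all but finitely many $N_0$. The dual Selmer group is a twist of $\mathcal X(N)\otimes\mathcal O_{\mathfrak p}$. $\square$

**Proof of Theorem 4.** Take $k=F$, and let $k_\infty$ be the cyclotomic $\mathbb Z_p$-extension. Apply Proposition 7 to $\rho=\mathbb F_p$ with all $\rho_v^+=0$. If $A$ is given, include also $\rho=A_p$, with $\rho_v^+$ the kernel of reduction. Both representations are admissible. Let $S$ contain the primes above $p$ and the primes of bad reduction. Put $F'=k'$, $N=k_\infty k'_\infty$ and $G=\mathrm{Gal}(N/F')$, so that $\Omega=\mathbb F_p[[G]]$.

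Form the cone as in Section 6, now with coefficients $\rho\otimes Q$, with ramification allowed in $S$, and with local terms $(\rho/\rho_v^+)\otimes Q$ at all $v\mid p$. It is computed by a complex $\mathcal P_\bullet$ of finitely generated free $\Omega$-modules. The group $H^1(\mathrm{Hom}(\mathcal P_\bullet,\Omega))$ injects into $\mathfrak S(F',\rho\otimes\Omega)=0$, so $H_1(\mathcal P_\bullet)$ is torsion. Therefore the group of classes in $\mathfrak S(N,\rho)$ unramified outside $S$ has a finitely generated torsion dual.

In case (a) let $X$ be the unramified Iwasawa module of $N$, and in case (b) let $X$ be the dual Selmer group. Every element of $(X/p)^\vee$ comes from a class in $H^1(N,\rho)$ which is unramified outside $S$. For $w\mid p$, the image of this class in $H^1(N_w,\rho/\rho_v^+)$ lies in a fixed finite subgroup. In case (a) this is the subgroup of unramified classes. In case (b) it is the kernel of the map to $H^1(N_w,\tilde A_{p^\infty})$, where $\tilde A$ is the reduction of $A$.

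Each $G_v$ is infinite, so the modules induced from these finite subgroups are killed by a nonzero element of $\Omega$. Hence $X/p$ is a finitely generated torsion $\Omega$-module. As in Lemma 14, $X/(p,h-1)$ is finite for all but finitely many $N_0$, where $h$ generates $H=\mathrm{Gal}(N/N_0)$. Nakayama's lemma now gives (b).

In case (a), $X_H$ is finitely generated over $\mathbb Z_p$. It maps to the unramified Iwasawa module of $N_0$, and the cokernel is a quotient of $H$. So that module is finitely generated over $\mathbb Z_p$, and its $\mu$-invariant is zero. $\square$

## References

[Ag] I. Agol, Criteria for virtual fibering, *J. Topol.* 1 (2008).

[B-H] A. Burungale and M.-L. Hsieh, The vanishing of $\mu$-invariant of $p$-adic Hecke $L$-functions for CM fields, *Int. Math. Res. Not.* (2013).

[Co] J. Coates, Infinite descent on elliptic curves with complex multiplication, in *Arithmetic and Geometry I*, Progr. Math. 35 (1983).

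[C-G] J. Coates and R. Greenberg, Kummer theory for abelian varieties over local fields, *Invent. Math.* 124 (1996).

[C-M] V. Crişan and K. Müller, The vanishing of the $\mu$-invariant for split prime $\mathbb Z_p$-extensions over imaginary quadratic fields, *Asian J. Math.* 24 (2020).

[Gi] R. Gillard, Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions abéliennes, *J. reine angew. Math.* 358 (1985).

[Gr] R. Greenberg, The Iwasawa invariants of $\Gamma$-extensions of a fixed number field, *Amer. J. Math.* 95 (1973).

[Iw] K. Iwasawa, On the $\mu$-invariants of $\mathbb Z_\ell$-extensions, in *Number Theory, Algebraic Geometry and Commutative Algebra*, Kinokuniya (1973).

[Ka] T. Kataoka, Kida's formula via Selmer complexes, arXiv:2401.07036.

[M-R] B. Mazur and K. Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, *Invent. Math.* 181 (2010).

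[Ne] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).

[N-S-W] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer (2008).

[O-V] H. Oukhaba and S. Viguié, On the $\mu$-invariant of Katz $p$-adic $L$-functions attached to imaginary quadratic fields, *Forum Math.* 28 (2016).

[P-T] V. Paşol and G. C. Ţurcaş, Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture, arXiv:2612.43980.

[Sa] A. Saikia, Selmer groups of elliptic curves with complex multiplication, *Canad. J. Math.* 56 (2004); arXiv:0910.1413.

[Sc] L. Schneps, On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication, *J. Number Theory* 25 (1987).
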